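# The first hitting time and place of Brownian motion behind an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Brownian motion killed on the boundary of a smooth domain which need not be convex. We give upper and lower bounds for its transition density which agree up to a constant factor, uniformly up to the boundary. They are expressed by the geodesics of the domain and a one-dimensional Brownian bridge, and are explicit outside a convex body. For a ball we obtain the order of the joint density of the first hitting time and place for all times, starting points and hitting places.

## 1. Introduction.

This article deals with the time and the place at which Brownian motion first hits a smooth set. When the set is a ball, the time is a hitting time of a Bessel process. Hamana and Matsumoto [7] expressed its distribution by the zeros of the Macdonald function, and Byczkowski, Małecki and Ryznar [4] determined the order of its density. The joint law of the time and the place is given by a series [8], but the terms cancel and its size cannot be read off. Uchiyama [19] found its behavior when the Brownian motion arrives with bounded speed. For large speed his matching bounds cover the part of the sphere visible from the starting point, together with a thin band beyond the horizon.

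The joint density is the normal derivative of the Dirichlet heat kernel. For general smooth domains, Zhang's estimates of this kernel [21] have different constants in the two exponents, so their ratio is exponentially large. Matching bounds were obtained by Małecki and Serafin [14] inside a ball, and by Serafin [17] in a class of convex domains. Serafin left the non-convex case as a problem.

The difficulty is that the shortest path then runs along the boundary. Varadhan's formula [20] gives the leading exponent, but a second exponent of order $t^{-1/3}$ appears. It was predicted by Buslaev [3]. Rigorous expansions are due to Ikeda and Kusuoka [12], Hsu [11] (for the reflecting boundary) and Hargé [9]. They concern a strictly convex obstacle and points in a non-degenerate position.

We give matching bounds in every domain with compact $C^3$ boundary, for small times and bounded sets of points. No condition is imposed on the curvature, and the shortest path may touch the boundary in an arbitrary way. The bounds are uniform up to the boundary, across the edge of the shadow and across the cut locus. At conjugate points, which do not occur in the plane, the answer is a finite-dimensional integral. For the hitting law of a ball we evaluate this integral and remove all restrictions on the time and the starting point.

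The idea of expanding the path around the geodesic and reducing to the Airy operator comes from [3, 11, 12]. Brownian motion above a parabola or a circle was analyzed in [5, 6], and our treatment of conjugate points follows Molchanov [16]. The new step is to compare the kernel with the one-dimensional functional *without evaluating the latter*. That functional defines a log-concave and monotone measure, for which we have Gaussian bounds independent of the obstacle.

We state the main result, Theorem 2.1, in Section 2 and prove it in Section 3. It is applied to convex bodies in Section 4 and to the ball in Section 5.

## 2. The first hitting time and place of a smooth set.

Let $d\ge2$, and let $D\subset\mathbb R^d$ be a connected open set lying on one side of its compact, non-empty $C^3$ boundary. We denote by $\tau$ the first hitting time of $K=\mathbb R^d\setminus D$ by a standard Brownian motion $W$. We write $p(t,x,y)$ for the density of $W$ killed at $\tau$, and $g_t$ for the Gaussian kernel.

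Let $f$ be the signed distance to $\partial D$, positive in $D$, and put $n=\nabla f$ and $\delta=f\wedge1$. We fix $r_0>0$ such that $f$ is $C^3$ on $\{|f|\le 3r_0\}$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants, and $\lesssim$ is the one-sided version.

The density of $(\tau,W_\tau)$ with respect to time and surface measure is (cf. [10])
$$q(t,x,y)=\lim_{D\ni y'\to y}\frac{p(t,x,y')}{2f(y')},\qquad y\in\partial D.\tag{2.1}$$
Hence bounds for $p$ which are uniform up to the boundary give bounds for $q$.

Two known estimates will be used in Section 5. For $t\le1$ we have ([18, 21]; see also [17])
$$\Big(1\wedge\frac{f(x)f(y)}t\Big)\frac{e^{-C|x-y|^2/t}}{t^{d/2}}\lesssim p(t,x,y)\lesssim\Big(1\wedge\frac{f(x)f(y)}t\Big)\frac{e^{-c|x-y|^2/t}}{t^{d/2}}.\tag{2.2}$$
If $K$ is the unit ball and $|W_0|=r>1$, the density $H(t,r)$ of $\tau$ satisfies, for all $t>0$ ([4]),
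$$H(t,r)\asymp\frac{r-1}{r}\,\frac{e^{-(r-1)^2/2t}}{t^{3/2}(t+r)^{(d-3)/2}}\times\begin{cases}1,&d\ge3,\\[1mm] \dfrac{1+\log r}{(1+\log(1+t/r))(1+\log(t+r))},&d=2.\end{cases}\tag{2.3}$$

To state our result we recall some facts on geodesics. Let $\rho(x,y)$ be the length of a shortest path in $\overline D$ from $x$ to $y$. Then $\rho^2$ is the minimum of $\mathcal E(\gamma)=\int_0^1|\gamma'|^2ds$ over such paths.

A *geodesic* is a curve $\gamma\in W^{2,\infty}([0,1];\overline D)$ such that
$$\gamma''=-m\,n(\gamma),\qquad m\ge0,\qquad m=0\ \text{ where }\ z:=f(\gamma)>0.\tag{2.4}$$
Its speed is constant and equal to its length $|\gamma|$. Since $z''=0$ a.e. on $\{z=0\}$, we have $m=\nabla^2f(\gamma)(\gamma',\gamma')$ a.e. on this set, so that $m\le C|\gamma|^2$. Every local minimizer of $\mathcal E$ with fixed end points is a geodesic [1, 15].

We call $\gamma$ *non-degenerate* if
$$I_\gamma(h)=\int_0^1\big\{|h'|^2-m\,\nabla^2f(\gamma)(h,h)\big\}ds>0$$
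for every non-zero $h\in H^1_0([0,1];\mathbb R^d)$ with $n(\gamma)\cdot h=0$ a.e. on $\{m>0\}$. This is the usual condition that there is no conjugate point. A pair $(x,y)\in\overline D^2$ is *regular* if all shortest geodesics from $x$ to $y$ are non-degenerate.

Let $b$ be a one-dimensional Brownian bridge from $0$ to $0$ on $[0,1]$. For a geodesic with end points in $D$ we set
$$Q_t(\gamma)=E\Big[\exp\Big(-\frac1{\sqrt t}\int_0^1m\,b\,ds\Big);\ z+\sqrt t\,b>0\text{ on }[0,1]\Big],$$
$$P(t,\gamma)=t^{-d/2}e^{-|\gamma|^2/2t}\,Q_t(\gamma).$$

**Theorem 2.1.** *Let $R>0$. The following hold uniformly for small $t>0$ and $x,y\in D$ with $|x|,|y|\le R$.*

(1) *If $d=2$, then*
$$p(t,x,y)\asymp\sup_\gamma P(t,\gamma),\tag{2.5}$$
*where $\gamma$ runs over the geodesics from $x$ to $y$ with $|\gamma|\le\rho(x,y)+1$.*

(2) *In any dimension, (2.5) holds on every compact set $\mathcal C\subset\overline D^2$ of regular pairs. If each pair in $\mathcal C$ has a unique shortest geodesic $\gamma_{x,y}$, then $p(t,x,y)\asymp P(t,\gamma_{x,y})$ on $\mathcal C$.*

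(3) *There is $r_1>0$, depending only on $D$, such that for $\rho(x,y)\le r_1$ the shortest geodesic is unique and $p(t,x,y)\asymp P(t,\gamma_{x,y})$.*

(4) *Fix an integer $N$ with $Nr_1>2\sup_{|x|,|y|\le R}\rho(x,y)$. For all pairs, regular or not,*
$$p(t,x,y)\asymp\int\prod_{i=1}^NP(t/N,\gamma_{u_{i-1},u_i})\,du_1\cdots du_{N-1},$$
*where $u_0=x$, $u_N=y$, and the integral is over the $u_i\in D$ with $\rho(u_{i-1},u_i)\le r_1$ for all $i$.*

**Remark 2.2.** The constants depend on $D$, $R$, $N$ and $\mathcal C$, but not on the distance of $x$ and $y$ to the boundary. Since they are obtained by compactness, they are not explicit. For bounded $D$ all pairs of points are covered.

## 3. The transition density of the killed Brownian motion.

We begin with the one-dimensional functional. Let $b$ be a Brownian bridge from $0$ to $0$ on $[0,S]$. For a continuous $Z$ with $Z(0),Z(S)>0$ and a bounded $V$, put
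$$Q(Z,V)=E\big[e^{-\int Vb};\ Z+b>0\big].$$
Let $\mu$ be the probability measure with density $Q(Z,V)^{-1}e^{-\int Vb}1_{\{Z+b>0\}}$. With $\varepsilon=\sqrt t$ we have $Q_t(\gamma)=Q(z/\varepsilon,m/\varepsilon)$.

We shall often use the fact that a Brownian bridge of duration $S$, whose end points lie at heights $u,v>0$ above a line, avoids the line with probability
$$1-e^{-2uv/S}.\tag{3.1}$$

**Lemma 3.1.** *Suppose that $Z\ge0$, $V\ge0$, and $V=0$ on $\{Z>0\}$. Let $\bar b(s)=E_\mu[b(s)]$. Then*
$$0\le\bar b(s)\le\sqrt{3s(S-s)/S},\qquad E_\mu\big[e^{l(b-\bar b)}\big]\le e^{\operatorname{Var}l(b)/2}\tag{3.2}$$
*for every continuous linear functional $l$, the variance being that for the free bridge. If $S=1$, then*
$$E_\mu\big[e^{\alpha\int Vb}\big]\le e^{\alpha\int V},\qquad0\le\alpha\le1.\tag{3.3}$$

*Proof.* We impose the constraint on a finite grid and replace $\int Vb$ by a sum with non-negative weights. Dominated convergence allows us to return to $\mu$.

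On the grid, the density is Gaussian times a log-concave function, and so are its exponential tilts. By the Brascamp–Lieb inequality [2], the variance of $l$ under each tilt is at most its Gaussian variance. Integrating twice in the tilting parameter gives the second part of (3.2).

The density is also the bridge density times functions of single coordinates, so it satisfies the FKG inequality [13]. Thus multiplying it by a non-negative increasing function raises the mean of $b(s)$. By such a multiplication we can remove the weight, impose $b>0$, and raise both end points to a height $\alpha>0$. Hence $\bar b(s)$ is at most the mean of the three-dimensional Bessel bridge from $\alpha$ to $\alpha$. Letting $\alpha\downarrow0$ gives the upper bound.

If $Z(s)=0$, then $b(s)>0$ under $\mu$. Otherwise, condition on $b$ outside the component of $\{Z>0\}$ which contains $s$. On this component $b$ is a bridge with non-negative end points, conditioned on an increasing event. Its mean is non-negative by the FKG inequality.

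Finally, (3.2) applied to $(1-\alpha)V$ shows that $\frac d{d\alpha}\log Q(Z,(1-\alpha)V)\le\int V$. This gives (3.3). ∎

From now on $\gamma$ is a geodesic from $x\in D$ to $y\in D$ whose length is at most a fixed $R'$. We write $Q=Q_t(\gamma)$, and $\mu$ is the corresponding measure.

**Lemma 3.2.** *For $t\le1/4$ we have $Q\ge\delta(x)\delta(y)e^{-C/\varepsilon}$.*

*Proof.* By (3.3) with $\alpha=1$, we have $Q\ge e^{-C/\varepsilon}P(z+\varepsilon b>0)$. With probability at least $c$, both $b(t)$ and $b(1-t)$ exceed $(R'+1)\varepsilon$. Since $z(s)\ge z(0)-R's$, formula (3.1) shows that the constraint then holds on $[0,t]$ with probability at least $c\delta(x)$. The interval $[1-t,1]$ gives $c\delta(y)$ in the same way. On $[t,1-t]$ the bridge is positive with probability at least $ct$. ∎

We next expand the path around $\gamma$. Choose a unit vector field $\nu$ on $[0,1]$ with $\nu=n(\gamma)$ on $\{z\le r_0\}$ and $\|\nu\|_{W^{2,\infty}}\le C$. To do this, use $n(\gamma)$ on the convex hull of $\{z\le r_0\}$ within each component of $\{z<2r_0\}$. These hulls are at least $2r_0/R'$ apart, and we interpolate on the sphere between them.

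Complete $\nu$ to an orthonormal frame $O=(\nu,e_2,\dots,e_d)$ by solving $e_i'=-a_i\nu$, where $a_i=\nu'\cdot e_i$. The vector $a=(a_i)$ is bounded in $W^{1,\infty}$. For a path $\eta=(b,w)$ in $\mathbb R\times\mathbb R^{d-1}$ put
$$\Sigma(\eta)=2\int b\,a\cdot dw+\int b\,a'\cdot w\,ds+\frac12\int\big\{(a\cdot w)^2+|a|^2b^2\big\}ds.$$
Integration by parts gives
$$\tfrac12\int|(Oh)'|^2=\tfrac12\int|h'|^2+\Sigma(h),\qquad h\in H_0^1.\tag{3.4}$$

If $\xi$ is a standard Brownian bridge in $\mathbb R^d$, the law of $O^T\xi$ has density $e^{-\Sigma}$ with respect to that of $\xi$. Indeed, for a free Brownian motion $\xi$ the process $\eta=O^T\xi$ solves $d\eta=d\widetilde W-O^TO'\eta\,ds$, with $\widetilde W$ a Brownian motion. Its Girsanov density is $e^{-\Sigma}$ up to a boundary term which vanishes when $\eta(1)=0$. Since $\eta(1)$ is standard normal, we may condition on it. This gives the assertion for almost every end point, and for the end point $0$ by continuity.

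We rescale time to $[0,1]$ and write the bridge from $x$ to $y$ of duration $t$ as $X=\gamma+\varepsilon O\eta$. By the Cameron–Martin formula and (2.4), the paths with $\eta\in A$ contribute $(2\pi t)^{-d/2}e^{-|\gamma|^2/2t}J(A)$ to $p(t,x,y)$, where
$$J(A)=E\big[e^{-\varepsilon^{-1}\int mb-\Sigma(\eta)};\ \gamma+\varepsilon O\eta\subset D,\ \eta\in A\big].$$
In this expectation $\eta$ is a standard bridge.

We use the norms
$$\|\eta\|=\sup_s\frac{|\eta(s)|}{\omega(s)},\quad\omega(s)=\{s(1-s)\}^{2/5},\qquad\|\eta\|_*=\sup_{s\ne s'}\frac{|\eta(s)-\eta(s')|}{|s-s'|^{9/20}}.$$
Among paths vanishing at both ends, closed balls for $\|\cdot\|_*$ are compact for $\|\cdot\|$.

Let $\mu'$ be the law under which $b$ has law $\mu$ and $w$ is an independent standard bridge, and let $E'$ be its expectation. Lemma 3.1 and the usual dyadic chaining give
$$\|\bar b\|\le C,\qquad\mu'\big(\|\eta-(\bar b,0)\|_*>M\big)\le Ce^{-cM^2}.\tag{3.5}$$

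Suppose that $\|\eta\|\le M$ and $\varepsilon M\le r_0$. At the times when $z>r_0$ the path lies in $D$. At the other times
$$f(\gamma+\varepsilon O\eta)=z+\varepsilon b+\tfrac12\varepsilon^2\nabla^2f(\gamma)(O\eta,O\eta)+O(\varepsilon^3M^3\omega^3).\tag{3.6}$$

We shall absorb the quadratic term by a deterministic shift. Let $\psi\in C[0,1]\cap C^2(0,1)$ vanish at the end points and satisfy $|\psi''|\le C_\psi\omega^{-3}$. An example is $\psi=\omega^2$. Then $\psi\in H^1_0$ and $|\int\psi'db|=|\int\psi''b|\le C_\psi'\|b\|$. The Cameron–Martin formula gives, for $\beta\in\mathbb R$,
$$\begin{aligned}&E\big[e^{-\varepsilon^{-1}\int mb-\Sigma};\ z+\varepsilon(b+\beta\psi)>0,\ \eta\in A\big]\\&\qquad=Q\,e^{\varepsilon^{-1}\beta\int m\psi}\,E'\big[e^{-\Sigma+\Theta};\ (b-\beta\psi,w)\in A\big],\end{aligned}\tag{3.7}$$
where $|\Theta|\le C''_\psi(|\beta|\,\|\eta\|+\beta^2)$. The term $\Theta$ includes the change of $\Sigma$, in which $\int\psi a\cdot dw$ is integrated by parts.

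**Lemma 3.3.** *For small $t$ we have $p(t,x,y)\gtrsim P(t,\gamma)$ for every geodesic $\gamma$ from $x$ to $y$ with $|\gamma|\le R'$.*

*Proof.* By (3.5) we can fix $M$ with $\mu'(\|\eta\|\le M/2)\ge3/4$. Given $b$, the integral $\int b\,a\cdot dw$ is a centered Gaussian variable with variance at most $C\|b\|^2$. Hence the event $\{\|\eta\|\le M/2,\ \Sigma\le C\}$ has $\mu'$-probability at least $1/2$ for a suitable $C$.

Put $\beta=-C_1\varepsilon M^2$ with $C_1$ large. By (3.6), the conditions $\|\eta\|\le M$ and $z+\varepsilon(b+\beta\omega^2)>0$ imply that the path stays in $D$. Now (3.7) gives $J(\|\eta\|\le M)\ge cQ$ for small $\varepsilon$. ∎

The same argument gives a rough upper bound. Let $M\ge1$, let $\varepsilon M$ be small, and put $\beta=C_1\varepsilon M^2\le M$. If $\|\eta\|\le M$ and the path stays in $D$, then $z+\varepsilon(b+\beta\omega^2)>0$. Conditioning on $b$, we also see that $E'[e^{-2\Sigma};\|\eta\|\le2M]\le e^{CM^2}$. Therefore (3.7) and the Schwarz inequality yield
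$$J(A)\le Q\,e^{C_2M^2}\,\mu'\big((b-\beta\omega^2,w)\in A\big)^{1/2},\qquad A\subset\{\|\eta\|\le M\}.\tag{3.8}$$

The next lemma is the main step.

**Lemma 3.4.** *Let $\gamma^0$ be a non-degenerate geodesic, possibly with end points on $\partial D$. There is $r>0$ such that*
$$J(\|\eta\|\le r/\varepsilon)\lesssim Q$$
*for small $t$ and for all geodesics $\gamma$ with end points in $D$, $|\gamma|\le R'$ and $\sup|\gamma-\gamma^0|\le r$.*

*Proof.* It suffices to find $N$ such that $J(M/2<\|\eta\|\le M)\le Q/M$ whenever $M\ge N$, $\varepsilon M\le1/N$ and $\sup|\gamma-\gamma^0|\le1/N$. We may then sum over dyadic $M$ and use (3.8) for $\|\eta\|\le N$.

Suppose that there is no such $N$. Then the inequality fails along a sequence with
$$\gamma\to\gamma^0,\qquad M\to\infty,\qquad\varepsilon M\to0.$$
We omit the index of the sequence. Passing to a subsequence, we may assume that $O\to O^0$ in $C^1$, and that $m\to m^0$ and $a'\to(a^0)'$ weakly-$*$ in $L^\infty$. Let $\Sigma^0$ be the functional for the frame $O^0$, and put
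$$\Gamma(A)=\limsup M^{-2}\log\{J(\eta/M\in A)/Q\}.$$
We obtain a contradiction if we show that $\Gamma(1/2<\|\cdot\|\le1)<0$. Note that every shift $\beta=O(\varepsilon M^2)$ is $o(M)$.

By (3.5) and (3.8), there is a ball $\mathcal K$ for $\|\cdot\|_*$ such that, for every $\alpha>0$, the paths with $\|\cdot\|\le1$ and at distance at least $\alpha$ from $\mathcal K$ form a set with $\Gamma\le-1$. Since $\mathcal K$ is compact, it remains to prove
$$\lim_{\alpha\downarrow0}\Gamma(B_\alpha)<0,\qquad B_\alpha=\{\eta:\|\eta-h\|\le\alpha\},\tag{3.9}$$
for each $h=(h_1,h_\perp)\in\mathcal K$ with $1/4\le\|h\|\le2$.

Apply the exponential Chebyshev inequality and (3.2) to $l(\eta)=-M\int\phi''\cdot\eta$, where $\phi\in C_c^\infty((0,1);\mathbb R^d)$, and optimize over $\phi$. This gives
$$\lim_{\alpha\downarrow0}\limsup M^{-2}\log\mu'(\eta/M\in B_{2\alpha})\le-\frac12\int|h'|^2,\tag{3.10}$$
where the right hand side is $-\infty$ if $h\notin H_0^1$. We distinguish three cases.

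*Case 1: $h\notin H^1_0$.* By (3.8) and (3.10), the limit in (3.9) is $-\infty$.

*Case 2: $c_0:=\int m^0|h_1|>0$.* Under $\mu'$ we have $b>0$ where $m>0$. Hence, for small $\alpha$, the condition $\eta/M\in B_{2\alpha}$ eventually implies $\int mb\ge c_0M/2$. For any fixed $\Lambda>0$ we eventually have $\Lambda M\le1/\varepsilon$, so that (3.3) gives
$$\mu'(\eta/M\in B_{2\alpha})\le\exp(-\Lambda c_0M^2/2+C\Lambda M).$$
Since $\Lambda$ is arbitrary, (3.8) shows that the limit is again $-\infty$.

*Case 3: $h\in H_0^1$ and $m^0h_1=0$ a.e.* Let $G=\frac12\nabla^2f(\gamma^0)(O^0h,O^0h)$, multiplied by a continuous cut-off which is $1$ where $f(\gamma^0)\le2r_0$ and $0$ where $f(\gamma^0)\ge3r_0$. The function $G$ is continuous, and it is $o(\omega^2)$ at both ends. Given $\alpha'>0$, we can therefore choose $\psi\in C_c^\infty(0,1)+\mathbb R\,\omega^2$ with
$$G+\alpha'\omega^2\le\psi\le G+3\alpha'\omega^2.$$
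Let $\alpha$ be small. By (3.6), a path in $D$ with $\eta/M\in B_\alpha$ eventually satisfies $z+\varepsilon(b+\varepsilon M^2\psi)>0$. Thus (3.7) gives
$$J(\eta/M\in B_\alpha)\le Q\exp\Big\{M^2\Big(\int m^0\psi+o(1)\Big)\Big\}E'\big[e^{-\Sigma};\ \eta/M\in B_{2\alpha}\big].\tag{3.11}$$

We write
$$\int b\,a\cdot dw=-M\int(h_1a)'\cdot w\,ds+Y,\qquad Y=\int(b-Mh_1)\,a\cdot dw.$$
On the event in (3.11) we then have
$$\Sigma(\eta)=M^2\{\Sigma^0(h)+O(\alpha)+o(1)\}+2Y.$$
Given $b$ with $\|b/M-h_1\|\le2\alpha$, the variable $Y$ is centered Gaussian with variance at most $C\alpha^2M^2$. The Hölder inequality with exponents $1/\alpha$ and $1/(1-\alpha)$ gives
$$E'\big[e^{-2Y};\ \eta/M\in B_{2\alpha}\big]\le e^{C\alpha M^2}\mu'(\eta/M\in B_{2\alpha})^{1-\alpha}.$$
Combining this with (3.10), (3.11) and (3.4), we obtain
$$\lim_{\alpha\downarrow0}\Gamma(B_\alpha)\le\int m^0G-\Sigma^0(h)-\frac12\int|h'|^2+C\alpha'=-\frac12I_{\gamma^0}(O^0h)+C\alpha'.$$
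The field $O^0h$ is non-zero, and its normal component $h_1$ vanishes a.e. on $\{m^0>0\}$. Since $\gamma^0$ is non-degenerate, the right hand side is negative for small $\alpha'$. ∎

We must also discard the paths far from the shortest geodesics, without losing the factor $\delta(x)\delta(y)$.

**Lemma 3.5.** *Let $x_j,y_j\in D$ converge to $x,y\in\overline D$, and let $t_j\to0$. Let $\mathcal M$ be the set of shortest geodesics from $x$ to $y$. Fix $r,r'>0$, and let $s_1>0$ be small in terms of $r$ and $\rho(x,y)$. Consider the conditions*

(a) *$|X(s)-x_j|\le r\omega(s)$ and $|X(1-s)-y_j|\le r\omega(s)$ for $s\le s_1$;*

(b) *$\sup|X-\gamma|\le r'$ for some $\gamma\in\mathcal M$.*

*There is $c>0$ such that, for large $j$, the paths violating (a) or (b) contribute at most*
$$\delta(x_j)\delta(y_j)\,e^{-(\rho(x,y)^2+c)/2t_j}$$
*to $p(t_j,x_j,y_j)$.*

*Proof.* Write $t=t_j$. The exterior ball condition gives the following standard bounds for $\varrho,s\le1$. Starting from $u$, the process leaves the ball $B(u,\varrho)$ before $\tau$ with probability at most $C\delta(u)/\varrho$. Moreover $P_u(\tau>s)\le C\delta(u)/\sqrt s$, and hence $p(s,\cdot,u)\le C\delta(u)s^{-(d+1)/2}$.

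Suppose that the first part of (a) fails at some $s\in[2^{-i-1},2^{-i}]$. Then $W$ leaves the ball of radius $\varrho_i=r\omega(2^{-i-1})$ about $x_j$ before the time $2^{-i}t\wedge\tau$. By the strong Markov property at the exit from the ball of half this radius, the probability is at most
$$C\delta(x_j)\varrho_i^{-1}\exp(-cr^22^{i/5}/t).$$
We sum over $i$ with $2^{-i-1}\le s_1$ and multiply by $\sup p(t/2,\cdot,y_j)$. For small $s_1$ this gives the required bound. The second part of (a) follows by time reversal.

Suppose now that (a) holds and (b) fails. Cut the path at the real times $t^2$ and $t-t^2$. The two end pieces have total masses at most $C\delta(x_j)/t$ and $C\delta(y_j)/t$, and by (a) their diameters tend to $0$. The middle piece is a bridge in $\overline D$ whose end points tend to $x$ and $y$. For large $j$, after rescaling to $[0,1]$, it is at distance at least $r'/2$ from $\mathcal M$. The infimum of $\mathcal E$ over such paths from $x$ to $y$ exceeds $\rho(x,y)^2$. Schilder's theorem for the bridge completes the proof. ∎

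We can now finish the proof of Theorem 2.1.

*Proof of (2).* The lower bound is Lemma 3.3. For the upper bound we first show that a non-degenerate geodesic $\gamma$ is a strict local minimizer. If $\gamma+h$ is a path in $\overline D$ with the same end points, then
$$\begin{aligned}\mathcal E(\gamma+h)-\mathcal E(\gamma)&=\int|h'|^2+2\int m\,n(\gamma)\cdot h\\&=I_\gamma(h)+2\int m\,f(\gamma+h)+o(\|h\|_\infty^2).\end{aligned}\tag{3.12}$$
Suppose that this is non-positive along a sequence of non-zero $h\to0$. Then $h/\|h\|_\infty$ is bounded in $H_0^1$, and a subsequence converges weakly and uniformly to some $h^0\ne0$. Moreover $\int mf(\gamma+h)=O(\|h\|^2_\infty)$ with $f(\gamma+h)\ge0$, so that $m\,n(\gamma)\cdot h^0=0$ a.e. We also get $I_\gamma(h^0)\le0$, which is a contradiction.

If the upper bound fails, the ratio of the two sides of (2.5) tends to infinity along a sequence $t_j\to0$, $(x_j,y_j)\to(x,y)\in\mathcal C$. The compact set $\mathcal M$ consists of strict local minimizers, so it is finite, say $\{\gamma^1,\dots,\gamma^k\}$.

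Let $\gamma_j^i$ minimize $\mathcal E$ among the paths in $\overline D$ from $x_j$ to $y_j$ in a small closed uniform neighborhood of $\gamma^i$. By strict minimality, $\gamma_j^i\to\gamma^i$ and $\mathcal E(\gamma^i_j)\to\rho(x,y)^2$. For large $j$, therefore, $\gamma_j^i$ is a geodesic admitted in (2.5).

Choose $r$ small, then $s_1$, and then $r'$. For large $j$, conditions (a) and (b) of Lemma 3.5 imply $\|X-\gamma^i_j\|\le2r$ for some $i$. By Lemma 3.4, these paths contribute at most $C\sum_iP(t_j,\gamma_j^i)$. By Lemmas 3.5 and 3.2, the others contribute $o(P(t_j,\gamma_j^1))$. This is a contradiction. If $k=1$, we may take the shortest geodesic for $\gamma^1_j$, which proves the last assertion.

*Proof of (1).* We show that every planar geodesic is non-degenerate. This is clear for a constant curve. Otherwise let $\mathbf t$ be the unit tangent and $\mathbf n$ its rotation by $\pi/2$, so that $\mathbf t'=\varkappa\mathbf n$ with $|\varkappa|=m/|\gamma|$.

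Write $h=h_1\mathbf t+h_2\mathbf n$. The constraint means that $h_2=0$ a.e. on $\{\varkappa\ne0\}$, and then $h_2'=0$ a.e. on this set. Hence
$$|h'|^2=h_1'^2+h_2'^2+\varkappa^2h_1^2,\qquad m\nabla^2f(\gamma)(h,h)=\varkappa^2h_1^2\qquad\text{a.e.}$$
Thus $I_\gamma(h)=\int(h_1'^2+h_2'^2)>0$, and (2) applies.

*Proof of (3).* The exterior ball condition gives $n(\gamma)\cdot h\ge-C|h|^2$ on $\{z=0\}$ when $\gamma+h$ is in $\overline D$. Since $m\le C|\gamma|^2$, both the first line of (3.12) and $I_\gamma(h)$ are at least $(1-C|\gamma|^2)\int|h'|^2$. So short geodesics are non-degenerate and are unique minimizers, and (2) applies.

*Proof of (4).* By (3), the integral is comparable to the part of the Chapman–Kolmogorov integral for $p(t,x,y)$ in which $\rho(u_{i-1},u_i)\le r_1$ for all $i$. Along a convergent sequence of pairs, this part contains all paths satisfying (b) with small $r'$. The remaining part is $o(p)$ by Lemmas 3.5, 3.3 and 3.2. ∎

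## 4. The first hitting time and place of a convex body.

As an application we evaluate $Q_t(\gamma)$ when $K$ is a compact convex body with positive principal curvatures. In this case $f$ is $C^3$ on $\overline D$, and on bounded sets
$$\nabla^2f(e,e)\asymp1-(n\cdot e)^2,\qquad|e|=1.\tag{4.1}$$
The function $z$ is convex. A geodesic is therefore either a segment, or a boundary arc with two tangent segments attached. The curvature $\kappa$ of the arc is Lipschitz and comparable to $1$.

Let $a_1=-2.338\ldots$ be the largest zero of the Airy function, and put
$$\lambda=2^{-1/3}|a_1|,\qquad\Psi(L)=\frac{(L\wedge1)^2}{\sqrt{L\vee1}}.$$

**Theorem 4.1.** *Let $\gamma$ be a geodesic from $x\in D$ to $y\in D$ with $|x|,|\gamma|\le R$, and put $k=|\gamma|/t$. The following hold uniformly for small $t$.*

(1) *If $|\gamma|^4\le t$, then*
$$Q_t(\gamma)\asymp1\wedge\frac{f(x)f(y)}t.$$

(2) *If $|\gamma|^4>t$, $\gamma$ is a segment with direction $e$, and $f(x)\le f(y)$, then*
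$$Q_t(\gamma)\asymp1\wedge f(x)\big(k^{2/3}+k|n(x)\cdot e|\big).$$

(3) *Let $|\gamma|^4>t$, and let $\gamma$ consist of an arc of length $\varphi>0$ and segments of lengths $\ell\le\ell'$. Put $(L,L',\Phi,T)=k^{1/3}(\ell,\ell',\varphi,|\gamma|)$. Then*
$$Q_t(\gamma)\asymp\sqrt T\,\Psi(L)\Psi(L')\min\Big\{\sqrt{L\vee1},\frac1{\Phi\wedge1}\Big\}\exp\Big(-\lambda k^{1/3}\int_{\rm arc}\kappa^{2/3}\Big),$$
*the integral being with respect to arc length.*

**Remark 4.2.** Together with Theorem 2.1 and (2.1), this gives explicit bounds for $p$ and $q$. They apply to all pairs in the plane, and to all regular pairs in higher dimensions.

We need three lemmas for the proof.

**Lemma 4.3.** *If $S\le S_0$ and $|Z''|+|V|\le C_0$, then $Q(Z,V)\asymp1\wedge Z(0)Z(S)/S$. The constants depend only on $S_0$ and $C_0$.*

*Proof.* Write $Z=Z_0+h$, where $Z_0$ is linear and $h$ vanishes at both ends. The Cameron–Martin formula gives
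$$Q(Z,V)=e^{\int Vh-\frac12\int h'^2}\,E\big[e^{-\int(V+Z'')b};\ Z_0+b>0\big].$$
The first factor is comparable to $1$. By (3.2) for the pair $(Z_0,0)$ and Jensen's inequality, the expectation is comparable to $P(Z_0+b>0)$. This is given by (3.1). ∎

**Lemma 4.4.** *Suppose that $Z(\sigma)\asymp\sigma^2$ on $[0,S]$. Let $\pi_S(u)$ be the probability that a bridge from $u>0$ to $0$ on $[0,S]$ stays above $-Z$. Then $\pi_S(u)\asymp1\wedge u(S\wedge1)$.*

*Proof.* By monotonicity we may take $Z=c\sigma^2$. For $S\le2$ the result is Lemma 4.3. For $S\ge2$ it suffices to consider $u\le1$.

Condition on the value $v$ of the bridge at time $1$. By Lemma 4.3, the first piece has probability comparable to $1\wedge u(c+v)_+$. Averaging gives the upper bound. The event $v\ge1$ has probability bounded from below. On this event, by (3.1), the second piece stays above the line $-c\sigma$ with probability bounded from below. Since $\sigma^2\ge\sigma$ for $\sigma\ge1$, this gives the lower bound. ∎

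Let $A(u,v)$ be the transition density, over the time interval $[0,\Phi]$, of Brownian motion on $(0,\infty)$ killed at $0$ and at the rate $\kappa(\sigma)W_\sigma$. We assume that $\kappa\asymp1$ and put $\Lambda=\lambda\int_0^\Phi\kappa^{2/3}$. For bounded $\Phi$, Lemma 4.3 gives
$$A(u,v)\asymp g_\Phi(u-v)\Big(1\wedge\frac{uv}\Phi\Big)e^{-\Xi},\tag{4.2}$$
where $\Xi\asymp\Phi(u+v)$ is the integral of $\kappa$ times the linear function from $u$ to $v$.

**Lemma 4.5.** *Let $|\kappa'|\le\alpha$ and $\alpha\Phi\le C_0$. There are $\alpha_0$ and $\Phi_0$ such that, if $\alpha\le\alpha_0$ and $\Phi\ge\Phi_0$, then*
$$uv\,1_{\{u,v\le2\}}\,e^{-\Lambda}\lesssim A(u,v)\lesssim uv\,e^{-c(u+v)}e^{-\Lambda}.$$

*Proof.* By (4.2), the kernel for the first unit of time is at most $Cue^{-c(u+v)}$. It is at least $cu$ if $u\le2$ and $1\le v\le2$. The same holds for the last unit, with $u$ and $v$ exchanged. So it suffices to show that the propagator $U$ over the remaining time satisfies
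$$\|U\|_{L^2\to L^2}\lesssim e^{-\Lambda},\qquad\langle1_{[1,2]},U1_{[1,2]}\rangle\gtrsim e^{-\Lambda}.$$
Divide the remaining time into steps of length between $1$ and $2$. By monotonicity we may replace $\kappa$ on each step by its minimum, respectively its maximum. This changes $\Lambda$ by $O(\alpha\Phi)$.

For constant $\kappa$, the Dirichlet operator $-\frac12\partial_u^2+\kappa u$ has lowest eigenvalue $\lambda\kappa^{2/3}$ and a spectral gap bounded from below. Its normalized ground state $\Omega_\kappa$ is a multiple of $\operatorname{Ai}((2\kappa)^{1/3}u+a_1)$, and it is Lipschitz in $\kappa$ with values in $L^2$. The bound for $\|U\|$ follows at once.

For the lower bound, divide each step by its largest eigenvalue. Write the image of $1_{[1,2]}$ before the $i$-th step as $c_i(\Omega_{\kappa_i}+F_i)$ with $F_i\perp\Omega_{\kappa_i}$. Initially $c_1\asymp1$ and $\|F_1\|_2\lesssim1$. For some $\vartheta<1$, and as long as $\alpha(1+\|F_i\|_2)$ is small, we have
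$$\|F_{i+1}\|_2\le\vartheta\|F_i\|_2+C\alpha(1+\|F_i\|_2)^2,\qquad c_{i+1}\ge c_i\{1-C\alpha(1+\|F_i\|_2)\}.$$
For small $\alpha$, induction gives $\|F_i\|_2\lesssim\vartheta^i+\alpha$ and $c_i\gtrsim(1-C\alpha)^\Phi\gtrsim1$. At the last step $F_i$ is small compared with $\langle1_{[1,2]},\Omega_{\kappa_i}\rangle$, and the lower bound follows. ∎

*Proof of Theorem 4.1.* Since $|z''|+m\le C|\gamma|^2$, part (1) follows from Lemma 4.3. It remains true for $|\gamma|^4\le Ct$ with any fixed $C$.

In the other cases $T=k^{1/3}|\gamma|>1$ and $k\ge t^{-3/4}$. Let $\sigma\in[0,T]$ be $k^{1/3}$ times the arc length, and put $Z=k^{2/3}f(\gamma)$. Brownian scaling gives
$$Q_t(\gamma)=Q(Z,\kappa1_{\rm arc})\quad\text{on }[0,T],\qquad0\le Z''\le C.$$
Along a segment, (4.1) shows that the slope of $f$ at distance $s$ from its minimum point is at least $\tanh(cs)$. Hence, if $\sigma_0$ is the minimum point of $Z$ on a segment of $\gamma$,
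$$Z(\sigma)\ge Z(\sigma_0)+c(\sigma-\sigma_0)^2\tag{4.3}$$
on that segment.

*Part (2).* We must show that $Q\asymp1\wedge Z(0)(1+|Z'(0)|)$. Since $Z(0)\le Z(T)$, (4.3) gives $Z(T)\ge c$. If $Z(0)\le1$, then $Z\ge0$ and $Z''\le C$ imply $Z'(0)\ge-C$. In that case
$$1+Z(\sigma)\asymp1+|Z'(0)|,\qquad1\le\sigma\le2\wedge T.$$
For $T\le2$ the result now follows from Lemma 4.3.

Let $T\ge2$. Keeping the constraint only on $[0,1]$ and conditioning on $b(1)$, we get $Q\lesssim Z(0)(1+Z(1))$. This proves the upper bound.

If $\sigma_0\le1$, we restrict to $b(1)\ge1$ and use Lemma 4.3 on $[0,1]$ and Lemma 4.4 on $[1,T]$. This proves the lower bound. If $\sigma_0>1$, then $Z'(\sigma_0)=0$ and
$$c\sigma_0^2\le Z(T)-Z(\sigma_0)\le C(T-\sigma_0)^2.$$
So $b(\sigma_0)\ge1$ has probability at least $c$, and Lemma 4.4 on both sides of $\sigma_0$ gives $Q\gtrsim1$.

*Part (3).* On each segment, $Z$ is comparable to the square of the distance from the point of tangency. The Markov property and Lemma 4.4 give
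$$Q\asymp\sqrt T\iint F_L(u)A(u,v)F_{L'}(v)\,du\,dv,\qquad F_L(u)=g_L(u)\{1\wedge u(L\wedge1)\}.$$
Direct integration shows that
$$\int_0^1uF_L(u)\,du\asymp\int_0^\infty ue^{-cu}F_L(u)\,du\asymp\Psi(L).$$
If $\Phi\ge\Phi_0$, the result follows from Lemma 4.5 with $\alpha=Ck^{-1/3}$.

Let $\Phi\le\Phi_0$. If $L'\le1$, then $T\asymp1$, and Lemma 4.3 gives $Q\asymp L^2L'^2$, as required.

If $L'\ge1$, then $T\asymp L'$. Put $\mathcal A(u)=\sqrt{L'}\int A(u,v)F_{L'}(v)\,dv$, so that $Q\asymp\int F_L\mathcal A$. Brownian motion killed at $0$ is a martingale, so (4.2) gives
$$\mathcal A(u)\lesssim(1\wedge u)e^{-c\Phi u}.$$
Restricting the integral to $u+\sqrt\Phi\le v\le u+2\sqrt\Phi$ gives
$$\mathcal A(u)\gtrsim1\wedge u\qquad\text{for }u\le1+\min\{\sqrt{L'},1/\Phi\}.$$
Therefore $Q\asymp L^2$ if $L\le1$, and $Q\asymp L^{-1/2}\min\{\sqrt L,1/\Phi\}$ if $L\ge1$. These are the asserted values. ∎

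## 5. The first hitting time and place of a ball.

Let $K$ be the closed unit ball, and let $\theta\in[0,\pi]$ be the angle between $x$ and $y$. For $|y|=1$ put
$$\ell=\sqrt{|x|^2-1},\qquad\varphi=\theta-\arccos\frac1{|x|},\qquad\rho=\begin{cases}|x-y|,&\varphi\le0,\\ \ell+\varphi,&\varphi>0,\end{cases}\qquad k=\frac\rho t.$$
Thus $\rho=\rho(x,y)$, and $\varphi>0$ means that $y$ is not visible from $x$.

**Theorem 5.1.** *The following hold for all $t>0$, $|x|>1$ and $|y|=1$, with constants depending only on $d$.*

(1) *If $t\ge1$ and $\rho\le t$, then $q(t,x,y)\asymp H(t,|x|)$.*

(2) *Otherwise $q(t,x,y)\asymp t^{-d/2}e^{-\rho^2/2t}\,\mathcal Q$, where*
$$\mathcal Q=\begin{cases}\dfrac{|x|-1}t,&\rho^4\le t,\\[2mm]k^{2/3}+\dfrac{x\cdot y-1}t,&\rho^4>t,\ \varphi\le0,\\[2mm]\dfrac{k^{5/6}\sqrt\rho\;\Psi(k^{1/3}\ell)\,e^{-\lambda k^{1/3}\varphi}}{(\pi-\theta+1/k)^{(d-2)/2}},&\rho^4>t,\ \varphi>0.\end{cases}$$

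**Remark 5.2.** Part (1), and part (2) on the visible side and near the horizon, agree with Uchiyama's results [19]. The new range is the shadow. The denominator in the last line describes the focusing of the paths at the antipode.

We first treat the transition density.

**Theorem 5.3.** *Let $R>1$. Uniformly for small $t$ and $1<|x|,|y|\le R$,*
$$p(t,x,y)\asymp P(t,\gamma)\,(\pi-\theta+t)^{-(d-2)/2},$$
*where $\gamma$ is a shortest geodesic from $x$ to $y$ and $Q_t(\gamma)$ is given by Theorem 4.1.*

*Proof.* A geodesic satisfies $\gamma''=-m\gamma$, so it lies in a plane through the origin. If $\theta<\pi$, the shortest one is unique and sweeps the angle $\theta$. Hence some linear coordinate $\phi=e\cdot\gamma$ is positive on $[0,1]$, and it satisfies $\phi''=-m\phi$.

The form $I_\gamma$ is the sum of the planar form, which is positive, and of the forms
$$\int(h'^2-mh^2)=\int\phi^2\{(h/\phi)'\}^2$$
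for the components orthogonal to the plane. So the pair is regular, and Theorem 2.1 (2) gives the result when $\theta$ is bounded away from $\pi$.

By compactness, it remains to bound the ratio of the two sides along a sequence with $t\to0$ and with $(x,y)$ tending to a pair with $\theta=\pi$. Write $\rho=\rho(x,y)$, $k=\rho/t\asymp1/t$ and $\ell_u=\sqrt{|u|^2-1}$. The length $\varphi$ of the arc is bounded from below.

Fix $s\in(0,1)$ such that the shortest geodesics of the limit pair are at the midpoints of their arcs at time $s$. We use
$$p(t,x,y)=\int p(st,x,u)\,p((1-s)t,u,y)\,du.$$
By Lemmas 3.5, 3.3 and 3.2, we may restrict $u$ to a small neighborhood of the set of these midpoints. There the case already proved and Theorem 4.1 (3) apply to both factors.

Let $\theta_1,\theta_2$ be the angles from $u$ to $x,y$, and let $\rho_1=\rho(x,u)$ and $\rho_2=\rho(u,y)$. Let $\chi$ be the azimuth of $u$ about the axis through $x$, measured from $y$. We have
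$$\cos\theta_2=\cos(\theta-\theta_1)-\sin\theta_1\sin\theta\,(1-\cos\chi),$$
and $\theta_1,\theta_2$ stay away from $0$ and $\pi$. Therefore
$$\Delta:=\rho_1+\rho_2-\rho=2(\ell_u-\arctan\ell_u)+\theta_1+\theta_2-\theta\asymp\ell_u^3+\sin\theta\,(1-\cos\chi).$$
With $\zeta=(1-s)\rho_1-s\rho_2$, we have
$$\frac{\rho_1^2}s+\frac{\rho_2^2}{1-s}=(\rho+\Delta)^2+\frac{\zeta^2}{s(1-s)}.$$

The speeds of the two pieces are $k\{1+O(\Delta+|\zeta|)\}$, and their arcs have total length $\varphi+O(\Delta+\ell_u)$. So the two Airy exponents add up to
$$\lambda k^{1/3}\varphi+O\big(k^{1/3}(\Delta+|\zeta|+\ell_u)\big).$$
The error is at most an arbitrarily small multiple of $k(\Delta+\zeta^2)$, plus a constant. Thus the integrand is bounded above and below, with different constants $c>0$, by multiples of
$$t^{-d/2}P(t,\gamma)\,k^{1/6}\,\Psi(k^{1/3}\ell_u)^2\,e^{-ck\{\ell_u^3+\zeta^2+\sin\theta(1-\cos\chi)\}}.$$

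The volume element is comparable to $\ell_u\,d\ell_u\,d\theta_1$ times the surface measure of the azimuthal sphere $S^{d-2}$. Moreover $\partial\zeta/\partial\theta_1\asymp1$, and $\zeta$ vanishes at the midpoints in the limit. The integrals over $\theta_1$, $\ell_u$ and $S^{d-2}$ give, respectively,
$$k^{-1/2},\qquad k^{-2/3},\qquad(1+k\sin\theta)^{-(d-2)/2}.$$
The total is comparable to $P(t,\gamma)\{k/(1+k\sin\theta)\}^{(d-2)/2}$, as required. ∎

*Proof of Theorem 5.1.* We divide the parameters into three ranges.

*Bounded $|x|$ and small $t$.* Apply (2.1) to Theorems 5.3 and 4.1, with $y'$ as the end point nearer to $K$. In Theorem 4.1 (3) we have $\Psi(L)\asymp k^{2/3}f(y')$ as $y'\to y$, and the minimum equals $1$. This gives the three formulas in (2).

*Bounded speed.* Let $t\ge t_1$ and $k\le k_1$, for any fixed $t_1,k_1>0$. By (2.1) and (2.2), there are $0<s<s'\le t_1/4$ such that
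$$q(s,u,y)\lesssim q(s',u,y')\qquad\text{for all }u\in D\text{ and }|y|=|y'|=1.$$
The Markov property then gives $q(t',x,y)\lesssim q(t'+s'-s,x,y')$ for all $t'>s$. Integrating over the sphere, we obtain
$$H(t-s'+s,|x|)\lesssim q(t,x,y)\lesssim H(t+s'-s,|x|).$$
By (2.3), both bounds are comparable to $H(t,|x|)$. This proves (1). In the part of this range which belongs to (2) we have $t\asymp|x|$. There both $H(t,|x|)$ and the expression in (2) are comparable to $\delta(x)t^{-d/2}e^{-(|x|-1)^2/2t}$.

*Large $|x|$ and large $k$.* Take $y=(1,0,\dots,0)$, and take $x$ in the half-plane $\Pi=\{(u_1,u_2,0,\dots,0):u_2\ge0\}$. Fix a large constant $a$, assume that $|x|$ is much larger than $a$, and put $s=a/k$. Then $s\le t/2$. We use
$$q(t,x,y)=\int p(t-s,x,u)\,q(s,u,y)\,du.\tag{5.1}$$

Let $u^*$ be the point at distance $a$ from $y$ along the shortest geodesic in $\Pi$. Let $e$ be the unit vector from $u^*$ towards $x$. Then $|u^*-y-ae|\le2\pi$. The coordinate $u_2^*$ equals $a|x|\sin\theta/\rho$ if $\varphi\le0$, and $\sin\varphi+(a-\varphi)\cos\varphi$ if $\varphi>0$. Since $\cos\varphi\ge-1/|x|$ in the latter case, we always have $u_2^*\asymp\theta$.

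Each $u$ is obtained from a point $\bar u\in\Pi$ by rotation about the first axis, with some azimuth $\chi$. The function $q(s,u,y)$ depends only on $\bar u$. Since $|x-u^*|=k(t-s)$, we have
$$\frac{|x-u|^2}{t-s}+\frac{\rho(u,y)^2}s-\frac{\rho^2}t=\frac kaG(\bar u)+\frac{|\bar u-u^*|^2}{t-s}+\frac{2|x|\,\bar u_2\sin\theta\,(1-\cos\chi)}{t-s},\tag{5.2}$$
where
$$G(\bar u)=\rho(\bar u,y)^2-a^2-2a\,e\cdot(\bar u-u^*).$$

We claim that $G(\bar u)\asymp|\bar u-u^*|^2$. On $\Pi\cap\{|\bar u-u^*|\le a/2\}$ the function $G$ is $C^{1,1}$, and it vanishes at $u^*$ together with its gradient. Its Hessian has the eigenvalues $2$ and $2\rho(\bar u,y)/\ell_0\in[2,4]$, where $\ell_0$ is the length of the straight part of the geodesic from $\bar u$ to $y$. This proves the claim there. Elsewhere, the inequality $\rho(\bar u,y)\ge|\bar u-y|$ gives
$$G(\bar u)\ge(|\bar u-u^*|-2\pi)^2-4\pi a\ge\tfrac12|\bar u-u^*|^2,$$
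and the upper bound is clear.

For the upper bound in (5.1) we use $p\le g_{t-s}(x-u)$. The points with $\bar u$ outside a small fixed neighborhood of $u^*$ contribute at most $t^{-d/2}e^{-\rho^2/2t-ck}$. This follows from (5.2) and the first range when $|u|$ is bounded, and from (2.2) when $|u|$ is large. Such a contribution is negligible.

Inside the neighborhood, let $\mathcal Q(u)$ be the factor in (2) for $(s,u,y)$, which is known from the first range. Let $\varphi_u$ and $k_u=k\rho(u,y)/a$ be the corresponding parameters. The angle between $u$ and $y$ stays away from $\pi$, so that
$$\mathcal Q(u)\asymp\begin{cases}k^{2/3}(1+k^{1/3}|\varphi_u|),&\varphi_u\le0,\\ k^{2/3}\exp(-\lambda k_u^{1/3}\varphi_u),&\varphi_u>0.\end{cases}$$
Since $\varphi_u$ and $\rho(u,y)$ are Lipschitz in $\bar u$, we get
$$\mathcal Q(u)=\mathcal Q(u^*)\,e^{O(1+M)},\qquad M=\sqrt k\,|\bar u-u^*|.$$

We have $|x|/(t-s)\asymp k$. Integration over the azimuth, including the Jacobian, therefore gives a factor comparable to $\mathcal J^{(d-2)/2}$, where
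$$\mathcal J=\frac{\bar u_2^{\,2}}{1+k\bar u_2\sin\theta}.$$
Put $\mathcal J_0=\{k(\pi-\theta+1/k)\}^{-1}$. Because $u^*_2\asymp\theta$, we have $\mathcal J\lesssim(1+M^2)\mathcal J_0$. We also have $\mathcal J\gtrsim\mathcal J_0$ on the square
$$|\bar u_1-u_1^*|\le k^{-1/2},\qquad k^{-1/2}\le\bar u_2-u_2^*\le2k^{-1/2}.$$
The remaining planar integral has a weight $e^{-cM^2}$. Since $s^{-d/2}\asymp k^{d/2}$, we obtain the upper half of
$$q(t,x,y)\asymp t^{-d/2}e^{-\rho^2/2t}\,\mathcal Q(u^*)\,(\pi-\theta+1/k)^{-(d-2)/2}.\tag{5.3}$$

For the lower half, restrict (5.1) to this square and to $k\bar u_2\sin\theta\,(1-\cos\chi)\le1$. Such points $u$ lie at distance at least $1$ inside the half-space $\{v:v\cdot x>|x|\}$, which is contained in $D$. By (3.1),
$$p(t-s,x,u)\ge\big\{1-e^{-2(|x|-1)/(t-s)}\big\}g_{t-s}(x-u)\gtrsim g_{t-s}(x-u).$$
The same integration now gives the lower half of (5.3).

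Finally, we have $k_{u^*}=k$. If $\varphi\le0$, then $(u^*\cdot y-1)/s=(x\cdot y-1)/t$ and $\theta\le\pi/2$. If $\varphi>0$, then $\varphi_{u^*}=\varphi$, and $\sqrt\rho\,\Psi(k^{1/3}\ell)\asymp k^{-1/6}$ for both $x$ and $u^*$. Hence (5.3) is the formula in (2).

Once the thresholds for the third range are fixed, the first two ranges cover all the remaining parameters. This completes the proof. ∎
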